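\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aUV}{a_{\rm UV}}
\newcommand{\aIR}{a_{\rm IR}}

\begin{document}

\title[Rigidity of holographic flows]{Poincar\'e invariant spacetimes and rigidity of holographic renormalization group flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holographic renormalization group flows are spacetimes with metric $e^{2A}\eta+g$, where $\eta$ is the $m$-dimensional Minkowski metric and $A$ is a function on a Riemannian manifold $(M,g)$. When $M$ is a line, the null energy condition is known to forbid cyclic flows and to make the central charge decrease. Flows in ten or eleven dimensions need not reduce to that case, and it has been asked whether extra dimensions permit cycles. We show that they do not. For $m\ge 2$ and $M$ of any dimension, the null energy condition forces a smooth, discretely scale invariant flow with compact quotient to be a warped product of ${\rm AdS}_{m+1}$ with a closed manifold. More generally, on an end with bounded geometry where $A$ coarsely measures distance, every limit is such a warped product, and its central charge depends only on the end. For flows between such ends we prove the $a$-theorem: the ultraviolet central charge is at least the sum of the infrared ones, with equality only for warped anti-de Sitter space. No symmetry of $M$ is needed for this. The proofs extend a maximum principle argument for static near horizon geometries. We also show that the matter fields of eleven-dimensional and type II supergravity inherit the enhanced symmetry. An appendix constructs the harmonic function that serves as the renormalization scale.
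\end{abstract}

\maketitle

\section{Introduction}

\noindent A renormalization group flow describes how a relativistic field theory changes with the scale at which it is observed. In holography, the flow of a theory in $m$ dimensions is represented by a Poincar\'e invariant spacetime $\R^m\times M$ with metric
\begin{equation}\label{metric}
\mathbf{g}=e^{2A}\eta+g .
\end{equation}
Here $\eta$ is the Minkowski metric, $(M,g)$ is a Riemannian $n$-manifold, and $A$ is a function on $M$. We write $D=m+n$. Regions where $A\to+\infty$ represent the ultraviolet, and regions where $A\to-\infty$ represent the infrared. The same metrics describe extreme black branes, whose horizons lie at $A=-\infty$. The \emph{null energy condition} is the requirement that $\ric(\mathbf{g})(k,k)\ge 0$ for all null vectors $k$.

Conformal field theories correspond to the following special metrics.

\begin{definition}\label{defAdS}
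The metric \eqref{metric} is a \emph{warped anti-de Sitter metric} if $M=(0,\infty)\times Y$ and there are a metric $g_Y$ and a function $w$ on $Y$ such that
\begin{equation}\label{AdS}
\mathbf{g}=e^{2w}\left(\frac{\eta+dz^2}{z^2}+g_Y\right),\qquad A=w-\log z .
\end{equation}
If $Y$ is closed, the \emph{central charge} of the metric is
\begin{equation}\label{charge}
a=\int_Y e^{(D-2)w}\,dV_{g_Y}.
\end{equation}
\end{definition}

Up to a factor depending only on $m$ and on Newton's constant in $D$ dimensions, \eqref{charge} is the usual holographic central charge. It is determined by $(M,g,dA)$, because $e^{-2A}g=dz^2+z^2g_Y$ is a cone and $z$ is the distance to its vertex.

Three things are expected of a unitary flow. It should not be cyclic, and scale invariance should imply conformal invariance. Its end points should be conformal. Finally, the central charge should be smaller at the infrared end than at the ultraviolet end. The last statement is called the $a$-theorem. For the field theory, see \cite{Zam, Pol, KS, LPR} and the review \cite{Nak}.

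When $n=1$ and $g=dr^2$, the null energy condition reads $A''\le 0$. All three statements then follow, provided $|A'|$ stays between positive constants \cite{GPPZ, FGPW}; see also \cite{MS}. But solutions of string theory and M-theory have $D=10$ or $11$, and this argument reaches them only if they descend to $m+1$ dimensions. In general $M$ has no preferred radial coordinate, and the level sets of $A$ can change their topology. For example, parallel stacks of D3-branes at distinct points $x_1,\dots,x_N\in\R^6$ are described by
\begin{equation}\label{D3}
\mathbf{g}=H^{-1/2}\eta+H^{1/2}|dx|^2,\qquad H=\sum_{i=1}^N\frac{L_i^4}{|x-x_i|^4},
\end{equation}
with $m=4$. Here $M$ has one ultraviolet end and $N$ infrared ends.

Less is known for $n>1$. Nakayama \cite{Nak2} derived conformal invariance for some classes of continuously scale invariant supergravity backgrounds. Balasubramanian \cite{Bal} proposed that extra dimensions allow cyclic flows compatible with the null energy condition. Flory \cite{Flory} found that the six-dimensional example of \cite{Bal} has a hidden anti-de Sitter symmetry, and left open whether true examples exist. As for the $a$-theorem, Sahakian \cite{Sah} obtained a monotone quantity along null congruences from the Raychaudhuri equation, and candidate central functions for warped backgrounds have been tested on examples, e.g., in \cite{Bea}. For $m\le 4$ there are also entropic arguments in field theory \cite{CTT}. We know of no proof of the three statements for general metrics \eqref{metric}, and our purpose is to give one.

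The idea comes from the study of static near horizon geometries by Bahuaud, Gunasekaran, Kunduri, and Woolgar \cite{BGKW}. A cyclic flow has an isometry $\gamma$ of $(M,g)$ with $A\circ\gamma=A+\ell$ for a constant $\ell\neq0$, so that $(x,p)\mapsto(e^{-\ell}x,\gamma p)$ preserves $\mathbf{g}$. Then $X=-m\,dA$ descends to a 1-form on $M/\langle\gamma\rangle$ which is closed but not exact. If $\ric(\mathbf{g})=\lambda\mathbf{g}$, then $(g,X)$ is $m$-quasi-Einstein and $\divergence_gX-|X|_g^2=m\lambda$. This is the situation of \cite[Lemma 3.3]{BGKW}. There a Bochner formula and the maximum principle bound $|X|_g^2$ from above, and an integral identity shows that the bound is also the average, so $|X|_g$ is constant. We use a replacement for $|X|_g^2$ that is a subsolution of an elliptic equation under the null energy condition alone. Comparing its upper bound with its average then works on noncompact manifolds too, where the gap between the two measures the loss of central charge.

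To state the result we need a notion of an end on which the classical geometry stays under control.

\begin{definition}\label{defEnd}
Let $(M,g)$ be complete, and let $E\subset M$ be a closed, connected, noncompact domain with compact smooth boundary. We call $E$ a \emph{regular end} if
\begin{itemize}
\item[a)] on $E$ the injectivity radius has a positive lower bound, and the curvature of $g$, the form $dA$, and each of their covariant derivatives are bounded;
\item[b)] there is a constant $C$ such that any $p,q\in E$ are joined by a path in $E$ of length at most $C(1+|A(p)-A(q)|)$;
\item[c)] at infinity in $E$, either $A\to+\infty$ (an \emph{ultraviolet} end) or $A\to-\infty$ (an \emph{infrared} end).
\end{itemize}
A \emph{limit} of $E$ is a smooth pointed Cheeger--Gromov limit of $(M,g,A-A(p_j),p_j)$, where $p_j\to\infty$ in $E$. We call $(M,g,A)$ a \emph{regular flow} if, outside a compact set, $M$ is the disjoint union of one regular ultraviolet end $E_0$ and regular infrared ends $E_1,\dots,E_N$, $N\ge1$.
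\end{definition}

Condition (b) says that the cross-sections of the end have bounded size and that $A$ runs at a definite average rate. By (a), every sequence $p_j\to\infty$ has a subsequence which yields a limit. The constant subtracted from $A$ only rescales the Minkowski coordinates. Nothing in the definition requires the end to approach anti-de Sitter space.

\begin{theorem}\label{main}
Let $m\ge 2$, let $(M,g)$ be complete, and suppose that the metric \eqref{metric} obeys the null energy condition.
\begin{itemize}
\item[(i)] Suppose that a group $\Gamma$ of isometries of $(M,g)$ acts freely and properly discontinuously with compact quotient, and that it preserves $dA$ but not $A$. Then $\mathbf{g}$ is a warped anti-de Sitter metric. If $\Gamma$ is cyclic, then $Y$ is closed.
\item[(ii)] Every limit of a regular end $E$ is a warped anti-de Sitter metric with $Y$ closed. All limits of $E$ have the same central charge $a(E)$.
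\item[(iii)] If $(M,g,A)$ is a regular flow, then
\begin{equation}\label{athm}
\aUV:=a(E_0)\ \ge\ \aIR:=\sum_{i=1}^N a(E_i),
\end{equation}
with equality if and only if $\mathbf{g}$ is a warped anti-de Sitter metric. The function $a(s)$ defined in \eqref{afunction} below decreases monotonically from $\aUV$ to $\aIR$.
\end{itemize}
\end{theorem}

We add some comments on the theorem and its antecedents.

\begin{enumerate}
\item Part (i) answers the question of \cite{Flory} for smooth metrics with compact quotient. It also covers continuous scale invariance, since we may pass to a cyclic subgroup. The hidden symmetry found in \cite{Flory} is therefore always present.

\item When $\mathbf{g}$ is Einstein, part (i) follows from \cite[Theorem 1.2]{BGKW} and Wylie's proof that $X$ is parallel \cite{Wylie}. Killing fields for non-closed $X$ were found by Dunajski and Lucietti \cite{DL} for $m=2$ and by Colling and Dunajski \cite{CD} for $m>2$. Colling \cite{Col} extended \cite{DL} to extreme horizons obeying the null energy condition, so we regard the $m=2$ case of (i) as essentially known. To our knowledge, (i) is new for $m\ge3$ with general matter, and (ii) and (iii) are new for all $m$.

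\item Part (ii) excludes quasiperiodic and chaotic behaviour, as well as cycles that are only approached asymptotically. It needs no information about the rest of $M$, so it applies to the throat of an asymptotically flat extreme brane. We do not claim that the limit itself is unique.

\item Our basic identity, Lemma \ref{identity}, is a version of the one behind Colding's sharp gradient estimate and monotonicity formulas for Green's functions \cite{Colding}, with the dimension replaced by $2-m\le 0$. Song, Wei, and Wu \cite{SWW} extended those formulas to weighted manifolds of positive effective dimension. The interpretation of energy conditions on warped products as curvature bounds with effective dimension $2-m$ is due to De Luca, De Ponti, Mondino, and Tomasiello \cite{DDMT}.

\item The theorem concerns smooth classical geometry. It does not cover singular brane sources or ends whose cross-sections grow without bound.
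\end{enumerate}

Section \ref{sec2} rewrites the null energy condition on $M$ and derives the basic identity. Section \ref{sec3} proves Theorem \ref{main}. In Section \ref{sec4} we show that supergravity matter fields share the symmetry of the metric. The appendix constructs the harmonic function used in parts (ii) and (iii).

\subsection{Conventions} All data are smooth, $M$ is connected, $n\ge 1$, and $m\ge2$. A bar refers to the conformal metric $\bar g=e^{-2A}g$, and unbarred operators refer to $g$. The Laplacian is the trace of the Hessian. We set
\[
d\nu=e^{mA}dV_g,\qquad \divergence_\nu V=e^{-mA}\divergence_g(e^{mA}V),\qquad \Box f=\divergence_\nu\nabla f .
\]
Thus $\Box$ is the wave operator of $\mathbf{g}$ acting on functions on $M$. The constant $C$ may change from line to line.

\section{The equations for a Poincar\'e invariant spacetime}\label{sec2}

\noindent Write $\mathbf{g}=e^{2A}(\eta+\bar g)$. If $k$ is a null vector whose component along $M$ is $V$, the conformal transformation law of the Ricci tensor gives $\ric(\mathbf{g})(k,k)=\mathcal{R}(V,V)$, where
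\begin{equation}\label{R}
\mathcal{R}:=\ric(\bar g)-(D-2)\hess_{\bar g}A+(D-2)\,dA\otimes dA .
\end{equation}
Every $V$ arises in this way, so the null energy condition is equivalent to $\mathcal{R}\ge0$.

Let $u$ be a positive solution of $\Box u=0$, and put $\rho=e^{mA}u$. In terms of $\rho$ the equation is
\begin{equation}\label{rhoeq}
\divergence_g(\nabla\rho-m\rho\nabla A)=0 .
\end{equation}
Define
\begin{equation}\label{W}
b=u^{1/m},\qquad h=\tfrac12b^2,\qquad W=|db|^2_{\bar g}=\rho^{2/m}\Bigl|dA-\frac1m\,d\log\rho\Bigr|_g^2 .
\end{equation}
Both \eqref{rhoeq} and the last expression for $W$ involve $A$ only through $dA$. The function $W$ is our replacement for $|X|_g^2$, to which it is proportional when $\rho$ is constant. Finally, let
\begin{equation}\label{S}
Q=\hess_{\bar g}h-W\bar g,\qquad \mathcal{S}=|Q|^2_{\bar g}-\frac{(\tr_{\bar g}Q)^2}{D-2}+\mathcal{R}(\bar\nabla h,\bar\nabla h).
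\end{equation}
Since $m\ge2$, we have $D-2\ge n$. Hence, under the null energy condition, $\mathcal{S}\ge0$, and $Q$ is a multiple of $\bar g$ wherever $\mathcal{S}=0$.

\begin{lemma}\label{identity}
If $u>0$ and $\Box u=0$, then
\begin{equation}\label{key}
e^{mA}\,\Box(uW)=2\rho^{(m-2)/m}\,\mathcal{S}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, norms, traces, and inner products are taken with $\bar g$. Let
\[
L:=e^{2A}\Box=\Delta_{\bar g}+(D-2)\langle dA,d\,\cdot\,\rangle,\qquad q:=\langle dA,dh\rangle .
\]
From $L(b^m)=0$ we get $bLb=(1-m)W$, so
\begin{equation}\label{Lh}
Lh=(2-m)W,\qquad |dh|^2=2hW .
\end{equation}
By \eqref{R}, the Bochner formula for $L$ is
\[
\tfrac12L|dh|^2=|\hess_{\bar g}h|^2+\langle dh,dLh\rangle+\mathcal{R}(\bar\nabla h,\bar\nabla h)-(D-2)q^2 .
\]
Inserting \eqref{Lh}, we obtain
\begin{equation}\label{boch}
hLW+m\langle dh,dW\rangle=|\hess_{\bar g}h|^2+(m-2)W^2-(D-2)q^2+\mathcal{R}(\bar\nabla h,\bar\nabla h).
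\end{equation}
The first equation of \eqref{Lh} can also be written as
\begin{equation}\label{trQ}
\tr Q=-(D-2)(W+q).
\end{equation}
Therefore
\[
|\hess_{\bar g}h|^2=|Q|^2+2W\tr Q+nW^2,\qquad (D-2)q^2=(D-2)W^2+2W\tr Q+\frac{(\tr Q)^2}{D-2}.
\]
As $n+m-2=D-2$, the right-hand side of \eqref{boch} equals $\mathcal{S}$. Since $d\log u=\frac m2\,d\log h$, it follows that
\[
L(uW)=u\,LW+2\langle du,dW\rangle=\frac uh\,\mathcal{S}=2b^{m-2}\mathcal{S}.
\]
Multiplying by $e^{(m-2)A}$ gives \eqref{key}.
\end{proof}

For any function $f$ we have
\begin{equation}\label{drift}
u^{-1}\Box(uf)=\Delta_gf+\langle 2\,d\log\rho-m\,dA,\,df\rangle_g .
\end{equation}
Under the null energy condition, $W$ is thus a subsolution for an elliptic operator with no zeroth order term. The next lemma identifies the case in which $W$ is constant.

\begin{lemma}\label{rigid}
Let $(M,g)$ be complete and let the null energy condition hold. Suppose that $u>0$, $\Box u=0$, and $W\equiv c^2$ for a constant $c>0$. Then $\mathbf{g}$ has the form \eqref{AdS}, with $u=(cz)^m$. If $Y$ is closed, then for every $s>0$
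\begin{equation}\label{AdSflux}
\int_{\{u=s\}}|\nabla u|_g\,e^{mA}\,d\sigma_g=mc^m a ,
\end{equation}
where $d\sigma_g$ is the induced measure.
\end{lemma}

\begin{proof}
By \eqref{key} we have $\mathcal{S}=0$, so $Q$ is a multiple of $\bar g$. Differentiating $|dh|_{\bar g}^2=2hW$ gives $Q(\bar\nabla h,\cdot)=h\,dW=0$. Since $dh$ never vanishes, $Q=0$.

Set $z=b/c$ and $\xi=z\bar\nabla z=c^{-2}\bar\nabla h$. Then $|dz|_{\bar g}=1$ and $\xi(\log z)=1$. The equation $Q=0$ says that $\pounds_\xi\bar g=2\bar g$, and \eqref{trQ} gives $\xi(A)=-1$. So $\xi$ is a Killing field of the complete metric $g=e^{2A}\bar g$, and it is therefore complete. Its flow identifies $M$ with $(0,\infty)\times Y$, where $Y=\{z=1\}$ and $\xi=z\partial_z$. Because $\xi$ is orthogonal to the level sets of $z$, we get $\bar g=dz^2+z^2g_Y$ and $A=w-\log z$, with $w=A|_Y$. This is \eqref{AdS}.

In terms of $\bar g$, the integrand of \eqref{AdSflux} is
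\[
|du|_{\bar g}\,e^{(D-2)A}d\sigma_{\bar g}=mc^mz^{m-1}\,e^{(D-2)w}z^{2-D}\,z^{n-1}dV_{g_Y}.
\]
The powers of $z$ cancel, which proves \eqref{AdSflux}.
\end{proof}

\section{Holographic flows: Proof of Theorem \ref{main}}\label{sec3}

\noindent Throughout this section $(M,g)$ is complete and the null energy condition holds. We begin with the case of a compact quotient.

\begin{lemma}\label{closed}
Under the hypotheses of Theorem \ref{main}.(i), there is a positive solution of $\Box u=0$ for which $\rho$ is $\Gamma$-invariant and $W$ is a positive constant.
\end{lemma}

\begin{proof}
Let $B=M/\Gamma$. For any smooth vector field $V$ on a closed connected Riemannian manifold, the equation $\divergence(\nabla\rho+\rho V)=0$ has a smooth positive solution. This goes back to Gauduchon \cite{Gau}; see \cite[Appendix A]{BL} for a proof in this form, and \cite{DL} for its use on horizons. Take $V=-m\nabla A$, which descends to $B$. Lifting the solution to $M$, we obtain a $\Gamma$-invariant solution of \eqref{rhoeq}, and we set $u=e^{-mA}\rho$.

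By \eqref{W} and \eqref{drift}, the function $W$ and the inequality $u^{-1}\Box(uW)\ge0$ both descend to $B$. The strong maximum principle shows that $W$ is constant. If the constant were zero, then $A-\frac1m\log\rho$ would be constant, and $A$ would be $\Gamma$-invariant. This is excluded by hypothesis.
\end{proof}

On an end we measure fluxes with a cutoff, which avoids any need to control level sets. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. On a regular end $E$ and for large $t$, put $\chi_t=\chi(|A|-t)$ and
\begin{equation}\label{flux}
\Phi_t(V)=\int_E\langle V,\nabla\chi_t\rangle_g\,d\nu .
\end{equation}
This is an averaged outward flux of the vector field $V$. By Definition \ref{defEnd}, the integrand is supported in a compact set whose diameter and $g$-volume are bounded independently of $t$. For $t'>t$, the divergence theorem gives
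\begin{equation}\label{fluxdiff}
\Phi_{t'}(V)-\Phi_t(V)=\int_E(\chi_t-\chi_{t'})\divergence_\nu V\,d\nu ,\qquad \chi_t-\chi_{t'}\ge0 .
\end{equation}
If $\Box u=0$, then $\Phi_t(\nabla u)$ does not depend on $t$, and we denote it by $\Phi(\nabla u)$.

\begin{lemma}\label{endlemma}
Let $E$ be a regular end. Suppose that, outside a compact subset of $E$, the function $u$ solves $\Box u=0$ and $\rho=e^{mA}u$ lies between two positive constants. Suppose also that $|\Phi(\nabla u)|=m\theta>0$. Then there is a constant $c>0$ such that
\begin{itemize}
\item[(i)] $W\to c^2$ at infinity in $E$, and $\Phi_t(\nabla(uW))\to c^2\,\Phi(\nabla u)$ as $t\to\infty$;
\item[(ii)] every limit of $E$ is a warped anti-de Sitter metric with $Y$ closed and with central charge $a=\theta c^{-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
We discard a compact subset of $E$ whenever necessary. Interior estimates for \eqref{rhoeq} show that all derivatives of $\rho$ are bounded, and hence so are $W$ and all its derivatives. For $j=1,2$, the vector field
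\[
e^{mA}\nabla(uW^j)=\nabla(\rho W^j)-m\rho W^j\nabla A
\]
is bounded, so $\Phi_t(\nabla(uW^j))$ is bounded in $t$. By Lemma \ref{identity},
\[
\Box(uW)\ge0,\qquad \Box(uW^2)=2W\Box(uW)+2u|dW|_g^2\ge 2u|dW|_g^2 .
\]
We apply \eqref{fluxdiff} to these two inequalities. The first shows that $\Phi_t(\nabla(uW))$ is nondecreasing, so it has a finite limit. The second shows that
\begin{equation}\label{L2}
\int_E\rho\,|dW|_g^2\,dV_g<\infty .
\end{equation}

Let $(M',g',A')$ be a limit of $E$ along $p_j\to\infty$. It is complete and obeys the null energy condition, and $A'$ is proper by Definition \ref{defEnd}.(b). Along a subsequence, $\rho$ converges smoothly to a solution $\rho'$ of \eqref{rhoeq} on $M'$ which lies between the same constants. Put $u'=e^{-mA'}\rho'$. Then $W$ converges to the corresponding function $W'$. By \eqref{L2}, the integral of $|dW|^2_g$ over a ball of any fixed radius about $p_j$ tends to zero. Hence $W'$ is a constant $c^2$, with $c\ge0$.

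Take $t_j=|A(p_j)|$. The integrands of $\Phi_{t_j}(\nabla u)$ and $\Phi_{t_j}(\nabla(uW))$ are supported within a fixed distance of $p_j$. They depend only on $g$, $\rho$, and $A-A(p_j)$, so both integrals pass to the limit. From the first, the flux of $\nabla u'$ has absolute value $m\theta$. In particular $u'$ is not constant, so $c>0$. From the second,
\begin{equation}\label{cunique}
\lim_{t\to\infty}\Phi_t(\nabla(uW))=c^2\,\Phi(\nabla u).
\end{equation}
The left-hand side does not depend on the sequence $p_j$, so neither does $c$. Every sequence tending to infinity has a subsequence of the kind just considered, and (i) follows.

By Lemma \ref{rigid}, the limit has the form \eqref{AdS}. On $Y=\{z=1\}$ we have $\rho'=c^me^{mA'}$, so $A'$ is bounded there. Since $A'$ is proper, $Y$ is compact. Then \eqref{AdSflux} gives $m\theta=mc^ma$, which proves (ii).
\end{proof}

The proof of (iii) requires a global solution with prescribed fluxes. Proposition \ref{exist} in the appendix provides the following. Given a regular flow and numbers $\theta_1,\dots,\theta_N>0$, there is a solution of $\Box u=0$ on $M$ with
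\begin{equation}\label{uprops}
C^{-1}\le e^{mA}u\le C,\qquad \Phi(\nabla u)=m\theta_i\ \text{ on }E_i\ (i\ge1),\qquad \Phi(\nabla u)=-m\Theta\ \text{ on }E_0,
\end{equation}
where $\Theta=\sum_i\theta_i$. This existence result uses no energy condition.

Such a function $u$ tends to $0$ on $E_0$ and to $\infty$ on the other ends, so its level sets are compact. For each regular value $s$, the measure $|\nabla u|_ge^{mA}d\sigma_g$ on $\{u=s\}$ has total mass $m\Theta$. We define the average
\begin{equation}\label{average}
\overline W(s)=\frac1{m\Theta}\int_{\{u=s\}}W\,|\nabla u|_g\,e^{mA}\,d\sigma_g .
\end{equation}
The next lemma compares the maximum of $W$ with this average, in the manner of \cite[Lemma 3.3]{BGKW}.

\begin{lemma}\label{squeeze}
Let $u$ obey \eqref{uprops} on a regular flow. Suppose that $W\to1$ on each infrared end and $W\to c_0^2$ on $E_0$. Then $W\le1$ on $M$, and for every regular value $s$ of $u$,
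\begin{equation}\label{mono}
\overline W(s)=c_0^2+\frac2{m\Theta}\int_{\{u<s\}}\Bigl(1-\frac us\Bigr)\rho^{(m-2)/m}\,\mathcal{S}\,dV_g .
\end{equation}
Consequently $c_0\le1$, and if $c_0=1$ then $W\equiv1$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, let $W_\epsilon=W-\epsilon/u$. Then $\Box(uW_\epsilon)=\Box(uW)\ge0$. The function $W_\epsilon$ tends to $-\infty$ on $E_0$ and to $1$ on the other ends. If it exceeded $1$ anywhere, it would attain a maximum. By \eqref{drift} and the strong maximum principle it would then be constant, which it is not. Letting $\epsilon\to0$ gives $W\le1$.

Next consider the vector field $J=\nabla(uW)-s^{-1}u^2\nabla W$. Since $\divergence_\nu(u^2\nabla W)=u\,\Box(uW)$, we have
\[
\divergence_\nu J=\Bigl(1-\frac us\Bigr)\Box(uW),\qquad J=W\nabla u\ \text{ on }\{u=s\}.
\]
Extend the cutoff $\chi_t$ of $E_0$ by zero to $M$. For large $t$, the divergence theorem applied to $(1-\chi_t)J$ on $\{u\le s\}$ yields
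\[
m\Theta\,\overline W(s)+\Phi_t(J)=\int_{\{u<s\}}(1-\chi_t)\Bigl(1-\frac us\Bigr)\Box(uW)\,d\nu ,
\]
where $\Phi_t$ is taken on $E_0$. On that end, $e^{mA}u^2\nabla W=u\rho\nabla W$ tends to zero. So $\Phi_t(J)\to-m\Theta c_0^2$ by Lemma \ref{endlemma}.(i). Equation \eqref{mono} now follows from \eqref{key} and monotone convergence.

We have shown that $c_0^2\le\overline W(s)\le1$. If $c_0=1$, the average of $W$ on each regular level set equals its upper bound, so $W=1$ on that set. By Sard's theorem, the regular level sets are dense in the nonempty open set $\{du\neq0\}=\{W>0\}$. So $W$ takes only the values $0$ and $1$ and is not identically zero. As $M$ is connected, $W\equiv1$.
\end{proof}

We can now assemble the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
For (i), Lemmas \ref{closed} and \ref{rigid} show that $\mathbf{g}$ has the form \eqref{AdS}. Suppose that $\Gamma$ is generated by $\gamma$, with $A\circ\gamma=A+\ell$ and $\ell\ne0$. Since $\rho$ is invariant, $z\circ\gamma=e^{-\ell}z$. Then $\log z$ descends to a map $M/\Gamma\to\R/\ell\mathbb{Z}$, and $Y$ projects diffeomorphically onto one of its fibres. Hence $Y$ is closed.

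For (ii), glue two copies of $E$ along their boundaries. Give the resulting manifold a smooth metric and a smooth function which, outside a compact set, agree with $(g,A)$ on the first copy and with $(g,-A)$ on the second. This is a regular flow with $N=1$. It need not obey the null energy condition, but Proposition \ref{exist} still applies. The resulting solution, restricted to the first copy, satisfies the hypotheses of Lemma \ref{endlemma}. That lemma proves (ii).

For (iii), choose $u$ as in \eqref{uprops} with $\theta_i=a(E_i)$, so that $\Theta=\aIR$. By Lemma \ref{endlemma}, $W\to1$ on each infrared end, and $W\to c_0^2$ on $E_0$, where
\begin{equation}\label{c0}
c_0^m=\aIR/\aUV .
\end{equation}
Lemma \ref{squeeze} gives $c_0\le1$, which is \eqref{athm}. If equality holds, then $W\equiv1$, and Lemma \ref{rigid} shows that $\mathbf{g}$ has the form \eqref{AdS}.

Conversely, suppose that a regular flow has the form \eqref{AdS}. The function $A$ is proper on $M$ and $\xi=z\partial_z$ is a Killing field with $\xi(A)=-1$, so the flow of $\xi$ identifies $M$ with the product of $\R$ and the compact set $\{A=0\}$. Thus $Y$ is closed and $N=1$. The same flow shows that all limits of both ends are copies of $\mathbf{g}$, so equality holds in \eqref{athm}.

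Finally, use \eqref{mono} to define $\overline W(s)$ for all $s>0$, and set
\begin{equation}\label{afunction}
a(s)=\aIR\,\overline W(s)^{-m/2}.
\end{equation}
By \eqref{mono}, $\overline W$ is continuous and nondecreasing, so $a(s)$ is continuous and nonincreasing. By \eqref{average}, $\overline W(s)$ tends to $c_0^2$ as $s\to0$ and to $1$ as $s\to\infty$. Hence $a(s)$ runs from $\aUV$ to $\aIR$.
\end{proof}

Letting $s\to\infty$ in \eqref{mono} expresses the loss of central charge as the integral of a nonnegative density:
\begin{equation}\label{sumrule}
1-\left(\frac{\aIR}{\aUV}\right)^{2/m}=\frac{2}{m\,\aIR}\int_M\rho^{(m-2)/m}\,\mathcal{S}\,dV_g .
\end{equation}

The metric \eqref{D3} illustrates the construction. Its ends approach ${\rm AdS}_5\times{\mathbb S}^5$, with $a(E_i)=\pi^3L_i^8$ and $\aUV=\pi^3(\sum_iL_i^4)^2$. The equation $\Box u=0$ is the Euclidean Laplace equation on $\R^6$, and the solution used in the proof is $u=\sum_iL_i^8|x-x_i|^{-4}$. The function $W=H^{-1}|du^{1/4}|^2$, with the Euclidean norm, tends to $1$ at each $x_i$. At infinity it tends to $(\sum_iL_i^8)^{1/2}/\sum_iL_i^4$, in agreement with \eqref{c0}.

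\section{Holographic flows with supergravity matter}\label{sec4}

\noindent Theorem \ref{main} concerns only the metric. A solution could in principle have an anti-de Sitter metric and matter fields that break its symmetry, a possibility discussed in \cite{Nak}. We now exclude this for a class of theories.

Let the matter consist of a map $\phi$ into a Riemannian manifold and finitely many differential forms $F_\alpha$ of positive degree on an oriented spacetime. We make two assumptions about the field equations. First, for null vectors $k$, the Einstein equation gives
\begin{equation}\label{matter1}
\ric(\mathbf{g})(k,k)=|d\phi(k)|^2+\sum_\alpha f_\alpha(\phi)\,|\iota_kF_\alpha|^2_{\mathbf{g}},\qquad f_\alpha>0 .
\end{equation}
Second, each of the forms
\begin{equation}\label{matter2}
dF_\alpha\quad\text{and}\quad d\bigl(f_\alpha(\phi)\,{*F_\alpha}\bigr)
\end{equation}
equals a sum of wedge products of the $F_\beta$ and $*F_\beta$, with coefficients depending on $\phi$. These assumptions allow a scalar potential and Chern--Simons terms. They hold for the bosonic fields of eleven-dimensional supergravity. They also hold, in the Einstein frame, for type IIA supergravity (with or without Romans mass) and for type IIB supergravity. In the type II theories $\phi$ is the dilaton and the $F_\alpha$ are the gauge invariant field strengths.

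\begin{lemma}\label{inherit}
Suppose that the metric of a solution of such a theory has the form \eqref{AdS}, and let $\omega$ be the volume form of the ${\rm AdS}_{m+1}$ factor. Then $\phi$ is a function on $Y$, and $F_\alpha=\beta_\alpha+\omega\wedge\beta'_\alpha$ for forms $\beta_\alpha$ and $\beta'_\alpha$ on $Y$.
\end{lemma}

\begin{proof}
Choose an orthonormal frame at a point, with $e_0,\dots,e_m$ tangent to the anti-de Sitter factor and $e_0$ timelike. That factor is Einstein and $w$ depends only on $Y$. So the left-hand side of \eqref{matter1} vanishes for each of the null vectors $k=e_0\pm e_i$, $1\le i\le m$.

Sum \eqref{matter1} over these vectors. For any form $F$,
\[
\frac12\sum_{i,\pm}|\iota_{e_0\pm e_i}F|^2=m|\iota_{e_0}F|^2+\sum_{i=1}^m|\iota_{e_i}F|^2 .
\]
Consider a frame component of $F$ with exactly $p$ indices in $\{0,\dots,m\}$. Its square occurs on the right with weight $m+1-p$ if one of those indices is $0$, and with weight $p$ otherwise. These weights are nonnegative, and they are positive for $1\le p\le m$. It follows that $d\phi(e_0)=\dots=d\phi(e_m)=0$, so $\phi$ is a function on $Y$. It also follows that each $F_\alpha$ belongs to the space $\mathcal{I}$ of forms having only components with $p=0$ or $p=m+1$.

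Thus $F_\alpha=\beta_\alpha+\omega\wedge\beta'_\alpha$, where $\beta_\alpha$ and $\beta'_\alpha$ are forms on $Y$ which may still depend on the point of ${\rm AdS}_{m+1}$. The space $\mathcal{I}$ is closed under wedge products, the Hodge star, and multiplication by functions. So both forms in \eqref{matter2} lie in $\mathcal{I}$. The $p=1$ part of $dF_\alpha$ is the derivative of $\beta_\alpha$ along the anti-de Sitter factor, and it must vanish. The $p=0$ part of $f_\alpha\,{*F_\alpha}$ is a nowhere vanishing function on $Y$ times the Hodge dual of $\beta'_\alpha$ on $Y$. The same argument then shows that $\beta'_\alpha$ is constant along that factor.
\end{proof}

For null $k$ we have $|\iota_kF|_{\mathbf{g}}^2\ge0$, so \eqref{matter1} implies the null energy condition. Combining Lemma \ref{inherit} with Theorem \ref{main} gives our last result.

\begin{theorem}\label{sugra}
Consider a smooth solution of a theory obeying \eqref{matter1} and \eqref{matter2}, whose metric has the form \eqref{metric} with $m\ge2$ and $(M,g)$ complete. Then all the conclusions of Theorem \ref{main} hold. Under the hypotheses of Theorem \ref{main}.(i), or when equality holds in \eqref{athm}, the metric and all the matter fields are invariant under the conformal algebra $\mathfrak{so}(2,m)$.
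\end{theorem}

No invariance of the matter fields is assumed here. In particular, the theorem excludes cycles in which the Einstein frame metric is periodic while the other fields return only up to a duality transformation.

\appendix

\section{A harmonic function with prescribed fluxes}

\noindent The construction below uses the standard tools for harmonic functions on ends, namely exhaustion, a capacity estimate, and the Harnack inequality. We give the details because we need two-sided bounds without assuming any asymptotic form for the metric. The null energy condition plays no role.

\begin{proposition}\label{exist}
Let $(M,g,A)$ be a regular flow and let $\theta_1,\dots,\theta_N>0$. Then there is a smooth solution of $\Box u=0$ on $M$ obeying \eqref{uprops}.
\end{proposition}

\begin{proof}
The function $A$ is proper, and the bounds of Definition \ref{defEnd}.(a) hold on all of $M$. Hence the Poincar\'e inequality, and the Harnack and interior estimates for $\Box$, hold on balls of any fixed radius with constants independent of the centre.

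Choose $t_j\to\infty$ such that $\pm t_j$ are regular values of $A$. Let $\Omega_j$ be the component of $\{|A|\le t_j\}$ containing a fixed point. These compact domains exhaust $M$. For large $j$, the boundary of $\Omega_j$ is the disjoint union of the nonempty closed hypersurfaces $\partial_i\Omega_j=\partial\Omega_j\cap E_i$, $0\le i\le N$.

Let $u_j$ solve $\Box u_j=0$ on $\Omega_j$, with $u_j=0$ on $\partial_0\Omega_j$. On $\partial_i\Omega_j$, $i\ge1$, prescribe the outward normal derivative to be the positive constant for which the flux of $e^{mA}\nabla u_j$ is $m\theta_i$. This mixed problem has a unique smooth solution, which is positive in the interior by the maximum principle. Extend $u_j$ by zero to $E_0\setminus\Omega_j$. For $s>0$, let $f=\min(u_j,s)$. Multiplying the equation by $f$ and integrating by parts gives
\begin{equation}\label{energy}
\int|df|_g^2\,d\nu\le m\Theta s .
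\end{equation}

Fix $p\in M$. By Definition \ref{defEnd}.(b) and (c), there are points $p=p_0,p_1,p_2,\dots$ with $A(p_l)=A(p)+l$ and $\dist_g(p_l,p_{l+1})\le C$, where $C$ is independent of $p$. To find them, stay in the infrared end containing $p$ while $A$ is very negative, cross the compact part of $M$, and continue in $E_0$.

Take $j$ large, and let $s$ be the infimum of $u_j$ on the unit ball about $p$. Let $f_l$ be the mean of $f$ on the unit ball about $p_l$, with respect to $dV_g$. Then $f_0=s$, and $f_l=0$ for large $l$. The Poincar\'e inequality and \eqref{energy} give
\[
|f_{l+1}-f_l|^2\le C\int_{B(p_l,C)}|df|_g^2\,dV_g\le Ce^{-m(A(p)+l)}s .
\]
Taking square roots and summing over $l$, we find $s\le C(e^{-mA(p)}s)^{1/2}$. So $s\le Ce^{-mA(p)}$, and the Harnack inequality yields $u_j(p)\le Ce^{-mA(p)}$. The constant is independent of $p$ and $j$, and on any compact set the estimate holds for all large $j$.

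A subsequence of the $u_j$ therefore converges smoothly on compact sets to a solution $u$ with $0\le u\le Ce^{-mA}$. The fluxes \eqref{flux} are integrals over compact sets, so they pass to the limit and take the values in \eqref{uprops}. In particular $u\not\equiv0$, and $u>0$ by the strong maximum principle.

It remains to prove the lower bound, which we need only check far out in the ends. For such a point $p$, take $t=|A(p)|$. The support of $\nabla\chi_t$ in that end lies within a fixed distance of $p$, so the interior gradient estimate and the Harnack inequality give
\[
m\min_i\theta_i\le|\Phi_t(\nabla u)|\le Ce^{mA(p)}u(p).
\]
This completes the proof.
\end{proof}

\end{document}
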